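\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Asymmetric list sizes via recolouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that in a bipartite graph the vertices of one part have degree at most $\Delta_A$ and lists of $k_A$ colours, while those of the other have degree at most $\Delta_B$ and lists of $k_B$ colours. Alon, Cambie and Kang found two conditions on these four numbers, each of which ensures a proper colouring from the lists. They proved one through independent transversals in hypergraphs and the other through a correlation inequality, applying the Lov\'asz Local Lemma in each case.

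We obtain both from one short, self-contained count, in which a single vertex is recoloured. The count yields a single sufficient condition that is implied by each of the original two.
\end{abstract}

\section{Introduction}\label{sec:intro}

In list colouring, which goes back to Vizing~\cite{Viz76} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT80}, each vertex $v$ of a graph comes with its own set $L(v)$ of permitted colours. An {\em $L$-colouring} of a set of vertices selects a colour from the list of each of them, and it is {\em proper} if adjacent vertices get different colours. Let $G$ be a finite bipartite graph with parts $A$ and $B$. It is {\em $(k_A,k_B)$-choosable} if it has a proper $L$-colouring whenever the lists have size $k_A$ throughout $A$ and size $k_B$ throughout $B$. We call $G$ a {\em $(\Delta_A,\Delta_B)$-graph} if its degrees are at most $\Delta_A$ in $A$ and at most $\Delta_B$ in $B$.

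Alon, Cambie and Kang~\cite{ACK21} asked which list sizes suffice for all $(\Delta_A,\Delta_B)$-graphs. To state their main theorem, put
\[
p = 1-\left(1-\frac1{k_B}\right)^{\Delta_A\min\{1,\,k_B/k_A\}}.
\]

\begin{theorem}[{\cite[Theorem~4]{ACK21}}]\label{thm:ACK}
For positive integers $k_A\le\Delta_A$ and $k_B\le\Delta_B$, every $(\Delta_A,\Delta_B)$-graph is $(k_A,k_B)$-choosable, provided that
\begin{enumerate}
\item\label{itm:first} $k_B\ge(ek_A\Delta_B)^{1/k_A}\Delta_A$, or
\item\label{itm:second} $e(\Delta_A(\Delta_B-1)+1)\,p^{k_A}\le1$.
\end{enumerate}
\end{theorem}

\noindent
For example, with $\Delta_A=\Delta_B=\Delta$ large, condition~\ref{itm:second} allows lists of size $(1+\eps)\Delta/\log\Delta$ in one part and only $\log\Delta$ in the other~\cite[Corollary~10]{ACK21}. The motivation was a conjecture of Alon and Krivelevich~\cite{AlKr98} that $O(\log\Delta)$ suffices in both parts, to which a recent preprint of Yu and Yu~\cite{YuYu26} gives a counterexample. Theorem~\ref{thm:ACK} has been applied by Kang and Rosenfeld~\cite{KaRo25}. Its method was carried over to correspondence-covers by Cambie and Kang~\cite{CaKa22}, and refined by Bradshaw, Mohar and Stacho~\cite{BMS24} to show that $0.797\Delta/\log\Delta$ suffices in both parts for large $\Delta$.

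The proof in~\cite{ACK21} consists of two separate arguments. For~\ref{itm:first}, one builds an auxiliary hypergraph, bounds its degrees, and finds an independent transversal with the Lov\'asz Local Lemma~\cite{ErLo75}. (A counting theorem of Wanless and Wood~\cite{WaWo22} can be substituted in that last step.) For~\ref{itm:second}, one colours $B$ at random, proves that the appearances of different colours around a vertex are negatively correlated, and combines a convexity estimate with another application of the local lemma. The same route is taken in~\cite{CaKa22}, and the coupon collector bound in~\cite{BMS24} quotes the correlation inequality from~\cite{ACK21}.

Our proof keeps the convexity estimate, but it has no case distinction and no hypergraph, and it invokes neither a correlation inequality nor the local lemma. It shows that the leading $\Delta_A$ in condition~\ref{itm:second} can be replaced by $k_A$.

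\begin{theorem}\label{thm:main}
For positive integers $k_A$, $k_B$, $\Delta_A$ and $\Delta_B\ge2$, every $(\Delta_A,\Delta_B)$-graph is $(k_A,k_B)$-choosable, provided that
\begin{equation}\label{eqn:main}
e(k_A(\Delta_B-1)+1)\,p^{k_A}\le1.
\end{equation}
\end{theorem}

\noindent
We prove this in Section~\ref{sec:recolouring}. It contains the whole of Theorem~\ref{thm:ACK}.

\begin{proof}[Proof of Theorem~\ref{thm:ACK}]
Condition~\ref{itm:second} implies~\eqref{eqn:main} because $k_A\le\Delta_A$. Condition~\ref{itm:first} says that $ek_A\Delta_B(\Delta_A/k_B)^{k_A}\le1$, and this implies~\eqref{eqn:main} because $p\le1-(1-1/k_B)^{\Delta_A}\le\Delta_A/k_B$. Finally,~\eqref{eqn:main} forces $p<1$, so $\Delta_B\ge k_B\ge2$ and Theorem~\ref{thm:main} applies.
\end{proof}

\noindent
Theorem~\ref{thm:main} also covers some further cases. If $\Delta_A=k_B=\Delta$, $\Delta_B=\Delta^2$ and $k_A=\lceil5\log\Delta\rceil$, then $p^{k_A}=\Delta^{-\gamma+o(1)}$ with $\gamma=5\log\frac{e}{e-1}\approx2.29$. Hence for large $\Delta$ inequality~\eqref{eqn:main} holds, while~\ref{itm:first} and~\ref{itm:second} both fail.

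Several ideas in the proof are borrowed. The plan of colouring $B$ so as to spare a colour at each vertex of $A$ is from~\cite{ACK21}, as is the estimate~\eqref{eqn:amgm} below. Comparing numbers of colourings before and after freeing a few vertices is the method of Rosenfeld~\cite{Ros20} and of Wanless and Wood~\cite{WaWo22}. Our extremal choice of a set $S$ is a compact form of the usual induction behind the local lemma, cf.~\cite{HaVo17,Sas26}. The idea of counting only the dependencies of a small witness to a bad event appears in work of Srinivasan~\cite{Sri06}. Our contribution is Lemma~\ref{lem:recolour}, which does this without the loss of a union bound over the witnesses. Its proof was suggested by the coordinate-by-coordinate argument for the inequality of van den Berg and Kesten~\cite{BeKe85}.

\subsection*{Counting preliminaries}

Fix a $(\Delta_A,\Delta_B)$-graph $G$, with lists $L$ of size $k_A$ in $A$ and $k_B$ in $B$. An $L$-colouring of $B$ {\em blocks} a vertex $v\in A$ if it uses every colour of $L(v)$ on the neighbourhood $N(v)$. For $S\subseteq A$, $v\in A$ and $I\subseteq L(v)$, we write
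\begin{itemize}
\item $\Omega(S)$ for the set of $L$-colourings of $B$ that block no vertex of $S$, and
\item $\Omega_v(S,I)$ for the set of colourings in $\Omega(S)$ that use every colour of $I$ on $N(v)$.
\end{itemize}
Thus $\Omega_v(S,\emptyset)=\Omega(S)$ and $\Omega(S\cup\{v\})=\Omega(S)\setminus\Omega_v(S,L(v))$. Since $A$ and $B$ are independent sets, any member of $\Omega(A)$ extends to a proper $L$-colouring of $G$.

\section{A sufficient condition via recolouring}\label{sec:recolouring}

The following lemma removes one colour from $I$, at the cost of at most $\Delta_B-1$ vertices of $S$.

\begin{lemma}\label{lem:recolour}
Let $v\in A$, $S\subseteq A\setminus\{v\}$ and $c\in I\subseteq L(v)$, and suppose that exactly $x$ neighbours of $v$ have $c$ in their lists. Then some $R\subseteq S$ with $|S\setminus R|\le\Delta_B-1$ satisfies
\[
|\Omega_v(S,I)|\le\bigl(1-(1-1/k_B)^{x}\bigr)\,|\Omega_v(R,I\setminus\{c\})|.
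\]
\end{lemma}

\noindent
We deduce the theorem before turning to the proof of the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=k_A(\Delta_B-1)$ and $q=1-1/k_B$. Choose $S\subseteq A$ to maximise
\[
(1+1/d)^{|S|}\,|\Omega(S)|.
\]
As $\Omega(\emptyset)$ is non-empty, so is $\Omega(S)$, and we are done if $S=A$. Suppose instead that there is a vertex $v\in A\setminus S$.

For $c\in L(v)$, let $x_c$ be the number of neighbours of $v$ with $c$ in their lists. Applying Lemma~\ref{lem:recolour} to the $k_A$ colours of $L(v)$ in succession, we reach a set $R\subseteq S$ with $|S\setminus R|\le d$ and
\[
|\Omega_v(S,L(v))|\le|\Omega(R)|\prod_{c\in L(v)}(1-q^{x_c}).
\]
We have $\sum_c x_c=\sum_{w\in N(v)}|L(v)\cap L(w)|\le\Delta_A\min\{k_A,k_B\}$, so two uses of the AM--GM inequality give
\begin{equation}\label{eqn:amgm}
\prod_{c}(1-q^{x_c})\le\Bigl(1-\frac1{k_A}\sum_c q^{x_c}\Bigr)^{k_A}\le\Bigl(1-q^{\sum_c x_c/k_A}\Bigr)^{k_A}\le p^{k_A}.
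\end{equation}
By the choice of $S$, we also have $|\Omega(R)|\le(1+1/d)^d\,|\Omega(S)|<e\,|\Omega(S)|$. Hence, by~\eqref{eqn:main},
\[
|\Omega(S\cup\{v\})|=|\Omega(S)|-|\Omega_v(S,L(v))|>(1-ep^{k_A})\,|\Omega(S)|\ge\frac{d}{d+1}\,|\Omega(S)|,
\]
which contradicts the choice of $S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recolour}]
Let $M$ be the largest value of $|\Omega_v(R,I\setminus\{c\})|$ over all $R\subseteq S$ with $|S\setminus R|\le\Delta_B-1$. Let $w_1,\dots,w_x$ be the neighbours of $v$ with $c$ in their lists, and let $a_i$ count the colourings in $\Omega_v(S,I)$ that use $c$ on at least one of $w_1,\dots,w_i$. Thus $a_0=0$ and $a_x=|\Omega_v(S,I)|$.

Fix $1\le i\le x$. Take the $a_i-a_{i-1}$ colourings in $\Omega_v(S,I)$ in which $c$ first appears at $w_i$, and in each of them recolour $w_i$ in all $k_B$ ways, the colour $c$ included. The results are distinct, since resetting $w_i$ to $c$ recovers the original. They also differ from the $a_{i-1}$ colourings in which $c$ appears before $w_i$. Both kinds of colouring belong to $\Omega_v(S\setminus N(w_i),I\setminus\{c\})$, because the recolouring can block only neighbours of $w_i$ and can remove only the colour $c$ from $N(v)$. As $v$ is a neighbour of $w_i$ outside $S$, we have $|S\cap N(w_i)|\le\Delta_B-1$, and therefore
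\begin{equation}\label{eqn:step}
a_{i-1}+k_B(a_i-a_{i-1})\le M.
\end{equation}
This rearranges to $M-a_i\ge(1-1/k_B)(M-a_{i-1})$. It follows that $M-a_x\ge(1-1/k_B)^xM$, which is the required inequality.
\end{proof}

\section{Conclusion}

Inequality~\eqref{eqn:step} shows how the two conditions of Theorem~\ref{thm:ACK} are related. If its first term is discarded, then the factor in Lemma~\ref{lem:recolour} becomes $x/k_B$. This is the union bound over the neighbour that receives $c$. It is enough for condition~\ref{itm:first}, but says nothing once $x\ge k_B$. Keeping the term turns $x/k_B$ into the exact probability that a random colouring of $B$ uses $c$ on $N(v)$, which is what condition~\ref{itm:second} needs. Either way, only one neighbour of $v$ is freed for each colour of $L(v)$, and this is why $k_A$ takes the place of $\Delta_A$ in~\eqref{eqn:main}.

The proof also applies to correspondence colouring, as in~\cite{CaKa22}, where the conflicts along an edge $vw$ form an arbitrary matching between $L(v)$ and $L(w)$. For $c\in L(v)$ and $w\in N(v)$, one need only read ``$c$'' at $w$ as the colour of $L(w)$ matched to $c$, if there is one. So Theorem~\ref{thm:main} holds in that setting as well.

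\begin{thebibliography}{99}

\bibitem{ACK21}
N.~Alon, S.~Cambie, and R.~J. Kang.
Asymmetric list sizes in bipartite graphs.
{\em Ann. Comb.}, 25:913--933, 2021. arXiv:2004.07457.

\bibitem{AlKr98}
N.~Alon and M.~Krivelevich.
The choice number of random bipartite graphs.
{\em Ann. Comb.}, 2:291--297, 1998.

\bibitem{BeKe85}
J.~van den Berg and H.~Kesten.
Inequalities with applications to percolation and reliability.
{\em J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{BMS24}
P.~Bradshaw, B.~Mohar, and L.~Stacho.
Bipartite graphs are $(\frac45-\eps)\frac{\Delta}{\log\Delta}$-choosable.
arXiv:2409.01513, 2024.

\bibitem{CaKa22}
S.~Cambie and R.~J. Kang.
Independent transversals in bipartite correspondence-covers.
{\em Canad. Math. Bull.}, 65, 2022. arXiv:2009.05428.

\bibitem{ErLo75}
P.~Erd\H{o}s and L.~Lov\'asz.
Problems and results on $3$-chromatic hypergraphs and some related questions.
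In {\em Infinite and Finite Sets}, pages 609--627. North-Holland, 1975.

\bibitem{ERT80}
P.~Erd\H{o}s, A.~L. Rubin, and H.~Taylor.
Choosability in graphs.
{\em Congr. Numer.}, 26:125--157, 1980.

\bibitem{HaVo17}
N.~J.~A. Harvey and J.~Vondr\'ak.
Short proofs for generalizations of the Lov\'asz Local Lemma: Shearer's condition and cluster expansion.
arXiv:1711.06797, 2017.

\bibitem{KaRo25}
R.~J. Kang and M.~Rosenfeld.
On Vizing's problem for triangle-free graphs.
{\em Electron. J. Combin.}, 32(4):P4.3, 2025.

\bibitem{Ros20}
M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
{\em Electron. J. Combin.}, 27(3):P3.43, 2020.

\bibitem{Sas26}
I.~Sason.
The Lov\'asz Local Lemma: foundations and applications.
arXiv:2603.07245, 2026.

\bibitem{Sri06}
A.~Srinivasan.
An extension of the Lov\'asz Local Lemma, and its applications to integer programming.
{\em SIAM J. Comput.}, 36:609--634, 2006.

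\bibitem{Viz76}
V.~G. Vizing.
Coloring the vertices of a graph in prescribed colors.
{\em Diskret. Analiz}, 29:3--10, 1976.

\bibitem{WaWo22}
I.~M. Wanless and D.~R. Wood.
A general framework for hypergraph coloring.
{\em SIAM J. Discrete Math.}, 36, 2022. arXiv:2008.00775.

\bibitem{YuYu26}
J.~Yu and G.~Yu.
A counterexample to the Alon--Krivelevich conjecture and a new lower bound for choosability of bipartite graphs.
arXiv:2610.42094, 2026.

\end{thebibliography}

\end{document}
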